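\documentclass[a4paper]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\escpr}[1]{\langle #1\rangle}
\newcommand{\ovh}{\overline{H}_P}
\newcommand{\C}{\operatorname{Cap}}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal parabolicity and hyperbolicity criteria]
{Optimal parabolicity and hyperbolicity criteria \\ for submanifolds of controlled mean curvature \\ in model manifolds with weights}
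\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P^n$ be a submanifold of a rotationally symmetric manifold with a weight $e^h$. We study which bounds on the $h$-mean curvature force $P$ to be $h$-parabolic or $h$-hyperbolic. For general weights we strengthen the criteria of Hurtado, Palmer and Rosales, and we prove that the new conditions are necessary as well as sufficient. For radial weights we go further. Under two hypotheses on the model, neither of which can be dropped, the hyperbolicity of the $n$-dimensional model passes to every unbounded $P^n$ whose $h$-mean curvature is at most $\theta<1$ times that of the $n$-spheres about the pole. In high codimension we also find the exact criterion for $\theta=1$, and show that there is none for $\theta>1$. In Euclidean space, for instance, the bound $|\ovh|\leq\theta/r$ forces hyperbolicity in all codimensions exactly when $\theta<1$ and $n\geq 3$, or $\theta=1$ and $n\geq 5$.
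\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Riemannian manifold with a weight $e^h$ is \emph{$h$-parabolic} if its only $h$-subharmonic functions bounded from above are the constants, and \emph{$h$-hyperbolic} otherwise. For a \emph{model space} $M^m_w$, with metric $dr^2+w(r)^2\,ds^2_{\sph^{m-1}}$, and a radial weight, an integral test of Ahlfors type decides between the two cases. This paper deals with the extrinsic problem of deciding the type of a submanifold $P^n$ of $M^m_w$ from bounds on its weighted mean curvature vector $\ovh^h$.

Without weights, Markvorsen and Palmer obtained hyperbolicity criteria for minimal submanifolds of Cartan--Hadamard manifolds \cite{mp1} and for submanifolds with bounded radial mean curvature \cite{mp2}. Esteve and Palmer \cite{ep} gave parabolic counterparts. The weighted theory is due to Hurtado, Palmer and Rosales. Their main results \cite[Thms.~3.2 and 3.3]{hpr1} concern a non-compact, properly immersed $P^n$. They state that $P$ is $h$-parabolic if, outside a compact set,
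\begin{equation}
\label{eq:old}
\escpr{\nabla h+\ovh^h,\nabla r}\leq\alpha(r),\qquad q:=n\,\frac{w'}{w}+\alpha\leq 0,\qquad\int^\infty w(t)\,e^{-\int^tq}\,dt=\infty,
\end{equation}
and that $P$ is $h$-hyperbolic if both inequalities are reversed and the integral converges. In \cite{hpr2} the same authors extended these criteria to manifolds with a pole under curvature bounds. To our knowledge these are the strongest general results of this kind. In unweighted $\rr^m$ they show that $|\ovh|\leq\theta/r$ implies hyperbolicity when $\theta<1-2/n$. Here $\ovh$ is normalized so that spheres about the origin correspond to $\theta=1$. For hypersurfaces, the same range follows from a Hardy inequality of Cabr\'e and Miraglio \cite{cm}.

In Section~\ref{sec:general} we find the optimal form of these criteria. Suppose that $\alpha$ bounds $\escpr{\nabla h,\nabla r}$ and that $|\ovh^h|\leq\la(r)$. To use \eqref{eq:old} one must replace $\alpha$ by $\alpha\pm\la$, which reduces $|q|$ to $|q|-\la$ in the integral. Theorems~\ref{th:par} and \ref{th:hyp} show that it suffices to reduce it to
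\[
\tfrac12\big(|q|+\sqrt{q^2-\la^2}\,\big).
\]
They hold in manifolds with a pole, they contain \cite[Thms.~3.2 and 3.3]{hpr1} as the case $\la=0$, and the second one does not require properness. The proofs transplant radial functions to $P$, as in the papers above. The gain comes from completing a square in $|(\nabla r)^\bot|$. This device is familiar from monotonicity formulas, and the same normal term is kept in the Hardy inequalities of \cite{cm}; see also \cite{carron,bmv}. We then prove in Theorem~\ref{th:optimal} that, for every $n$, $w$, $\alpha$ and $\la$, our conditions are \emph{necessary} for the conclusion to hold for all submanifolds and weights obeying the bounds. In particular, the sign condition on $q$ in \eqref{eq:old} can never be relaxed.

The weights in the examples that prove necessity are not radial in general. For a radial weight $e^{f(r)}$, and so in the Riemannian case, one may hope for more. Here $q=nw'/w+f'$ is the weighted mean curvature of the $n$-spheres about the pole. When $q\geq0$, the best conceivable statement is that a bound $|\ovh^h|\leq\theta q(r)$ with $\theta<1$ causes no loss at all: $P$ is $h$-hyperbolic as soon as the totally geodesic $M^n_w$ is. The main result of Section~\ref{sec:radial}, Theorem~\ref{th:main}, proves this when $w'$ is bounded from above and $wq$ is either non-increasing or bounded away from zero. By Theorem~\ref{th:optimal}, it cannot follow from the pointwise bounds used in Section~\ref{sec:general}. Instead, we follow the flux of $\nabla r$ through the superlevel sets of a test function, and use the Michael--Simon inequality to show that a small flux must grow quickly. Examples~\ref{ex:cone} and \ref{ex:necks} show that the statement is false if either hypothesis on the model is removed.

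Theorem~\ref{th:tri} treats the remaining values of $\theta$ when $m\geq 2n$. For $\theta=1$ there is again an exact criterion, but with a different integral, and for $\theta>1$ both types always occur. In unweighted Euclidean space, the range $\theta<1-2/n$ is thus replaced by the complete answer stated in the abstract. For radial weights, we do not determine the exact criterion for $\theta\geq1$ when $m<2n$, nor in the models not covered by Section~\ref{sec:radial}.

Section~\ref{sec:prelim} fixes the notation and collects the known facts that we use. Sections~\ref{sec:general} and \ref{sec:radial} treat general and radial weights, respectively.

\section{Preliminaries}
\label{sec:prelim}

Manifolds and submanifolds are smooth, connected and without boundary, and $2\leq n<m$. Weights are $C^1$ unless we say that they are smooth. The letters $c$ and $C$ denote positive constants that may change from line to line.

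\subsection{Weighted capacities}

For a weight $e^h$ we write $dv_h:=e^h\,dv$, $da_h:=e^h\,da$, $\divv^hX:=\divv X+\escpr{\nabla h,X}$ and $\Delta^h:=\divv^h\nabla$. The \emph{$h$-capacity} $\C^h(K)$ of a precompact set $K$ is the infimum of $\int|\nabla u|^2\,dv_h$ over the compactly supported smooth (or Lipschitz) functions with $0\leq u\leq1$ and $u=1$ on $K$. The following conditions are equivalent, see \cite{gri} and \cite[Thm.~2.2]{hpr1}:
\begin{itemize}
\item the manifold is $h$-parabolic;
\item some compact set with non-empty interior has zero $h$-capacity;
\item every compact set has zero $h$-capacity.
\end{itemize}

\subsection{Submanifolds and the distance function}

Let $M^m$ be a complete manifold with a pole $o$, and let $r$ be the distance to $o$. For an immersed submanifold $P^n$ with normalized mean curvature vector $\ovh$, we set
\[
\ovh^h:=n\ovh-(\nabla h)^\bot,\qquad s:=|\nabla_Pr|,\qquad y:=|(\nabla r)^\bot|,\qquad D_t:=\{p\in P\,;\,r(p)<t\}.
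\]
Thus $s^2+y^2=1$. We call $P$ \emph{unbounded} if $r$ is unbounded on $P$.

Let $w$ be the warping function of a model space, and put $H:=w'/w$. If the radial sectional curvatures of $M$ satisfy $K_{\rm rad}\geq-w''/w$, then the Hessian comparison theorem \cite[Thm.~A]{gw} gives $\operatorname{Hess}r\leq H(r)\,(\escpr{\cdot,\cdot}-dr^2)$. Taking the trace over $P$, we obtain
\begin{equation}
\label{eq:lap}
\Delta^h_Pr\leq(n-s^2)\,H(r)+\escpr{\nabla h+\ovh^h,\nabla r}.
\end{equation}
The opposite inequality holds if $K_{\rm rad}\leq-w''/w$. In $M^m_w$ we have equality, which can be written as
\begin{equation}
\label{eq:div}
\divv^h_P(w\,\nabla_Pr)=w\,\big(nH+\escpr{\nabla h+\ovh^h,\nabla r}\big).
\end{equation}

If $P$ is non-compact and properly immersed, we define $J(t):=\int_{\ptl D_t}s\,da_h$ at the regular values of $r|_P$. By the coarea formula, a function $u(r)$ has energy $\int u'(t)^2J(t)\,dt$. Hence
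\begin{equation}
\label{eq:ahlfors}
\int^\infty\frac{dt}{J(t)}=\infty\quad\Longrightarrow\quad P\text{ is $h$-parabolic}.
\end{equation}

We will also use the Sobolev inequality
\begin{equation}
\label{eq:ms}
\|\phi\|_{L^{n/(n-1)}(P)}\leq C(n)\int_P\big(|\nabla_P\phi|+|n\ovh|\,\phi\big)\,dv
\end{equation}
for compactly supported Lipschitz functions $\phi\geq0$. It is due to Allard \cite{allard} and Michael and Simon \cite{ms} for submanifolds of Euclidean space, and to Hoffman and Spruck \cite{hs} in Cartan--Hadamard manifolds.

\subsection{Model spaces as cylinders}
\label{subsec:cyl}

Fix $t_0>0$ and put $\tau:=\int_{t_0}^rdt/w(t)$. Multiplying the metric of $M^m_w$ by $w^{-2}$ identifies $\{r\geq t_0\}$ with a part of the cylinder $\rr\times\sph^{m-1}\subset\rr^{m+1}$, on which $\tau$ is the height. We mark objects of the cylinder with a hat, and regard functions of $r$ also as functions of $\tau$. A prime means $d/dr$ and a dot means $d/d\tau$. With $\omega:=w^ne^h$, we have on $P$
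\begin{equation}
\label{eq:conf}
dv_h=\omega\,d\hat v,\quad|\hat\nabla_Pu|=w\,|\nabla_Pu|,\quad|\hat\nabla_P\tau|=s,\quad\big|n\hat H_P-(\hat\nabla\log\omega)^\bot\big|=w\,|\ovh^h|,
\end{equation}
where hatted vectors are measured in the cylinder. The last equality holds because the two vectors represent, in the two metrics, the first variation of the same functional $\int_Pdv_h$.

\subsection{Rotational submanifolds}
\label{subsec:rot}

Let $\vartheta:[0,\infty)\to(0,\pi)$ be smooth and equal to $\pi/2$ near $0$. The points with polar coordinates
\[
\big(r,\,(\xi\sin\vartheta(r),\cos\vartheta(r),0,\ldots,0)\big),\qquad\xi\in\sph^{n-1},
\]
form a properly embedded hypersurface $P_\vartheta$ of a totally geodesic $M^{n+1}_w\subseteq M^m_w$. Put $z:=w\vartheta'=\dot\vartheta$. Then $s=(1+z^2)^{-1/2}$, and $N:=s\,(-z\,\ptl_r+w^{-1}\ptl_\vartheta)$ is a unit normal. Computing its divergence, we get
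\begin{equation}
\label{eq:rot}
\escpr{N,\nabla r}=-zs,\qquad n\ovh=\Big((zs)'+nHzs-\frac{(n-1)\,s\cot\vartheta}{w}\Big)N.
\end{equation}
If $h|_{P_\vartheta}$ depends only on $r$, then $P_\vartheta$ is itself a weighted model. Its radial arc length is $dr/s$ and its spheres have weighted area $J/s$. The Ahlfors test \cite[Cor.~2.6]{hpr1} then says that \eqref{eq:ahlfors} is an equivalence.

\section{Optimal criteria for general weights}
\label{sec:general}

Let $\alpha$ and $\la\geq0$ be continuous functions on $[t_0,\infty)$, and put $q:=nH+\alpha$. When $q\leq-\la$ on this interval, or $q\geq\la$ on it, we define
\begin{equation}
\label{eq:mu}
\mu:=\frac{q+\operatorname{sgn}(q)\sqrt{q^2-\la^2}}{2},\qquad A(t):=\frac{1}{w(t)}\exp\int_{t_0}^t\mu.
\end{equation}
Note that $\mu$ and $q-\mu$ have the same sign as $q$ or vanish, and that $4\mu\,(q-\mu)=\la^2$.

\begin{theorem}
\label{th:par}
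Let $M^m$ be a manifold with a pole, a weight $e^h$ and $K_{\rm rad}\geq-w''/w$. Let $P^n$ be non-compact and properly immersed in $M$. Suppose that
\begin{itemize}
\item[(A)] $\escpr{\nabla h+\ovh^h,\nabla r}\leq\alpha(r)+\la(r)\,|(\nabla r)^\bot|$ on $P\setminus D_{t_0}$,
\item[(B)] $q\leq-\la$ on $[t_0,\infty)$.
\end{itemize}
Then, for every regular value $\rho\geq t_0$ of $r|_P$,
\begin{equation}
\label{eq:cap}
\C^h_P(D_\rho)\leq\Big(A(\rho)\int_\rho^\infty\frac{dt}{A(t)}\Big)^{-1}\int_{\ptl D_\rho}|\nabla_Pr|\,da_h.
\end{equation}
In particular, $P$ is $h$-parabolic if $\int^\infty dt/A(t)=\infty$.
\end{theorem}

\begin{proof}
Let $\psi(t):=\int_\rho^tA^{-1}$, so that $\psi''=(H-\mu)\,\psi'$. By \eqref{eq:lap}, (A) and (B), on $P\setminus D_\rho$ we have
\[
A\,\Delta^h_P\psi(r)\leq q+\la y-\mu\,(1-y^2)=-\big(\sqrt{\mu-q}-y\sqrt{-\mu}\,\big)^2\leq0.
\]
Take $R>\rho$. Multiplying $\Delta_P^h\psi(r)\leq0$ by $(\psi(R)-\psi(r))_+$ and integrating by parts over $P\setminus D_\rho$, we find
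\[
\int_{D_R\setminus D_\rho}|\nabla_P\psi(r)|^2\,dv_h\leq\psi(R)\,\frac{J(\rho)}{A(\rho)}.
\]
So the function $(1-\psi(r)/\psi(R))_+$, extended by $1$ to $D_\rho$, has energy at most $J(\rho)/(A(\rho)\,\psi(R))$. Letting $R\to\infty$ gives \eqref{eq:cap}.
\end{proof}

\begin{theorem}
\label{th:hyp}
Let $M^m$ be a manifold with a pole, a weight $e^h$ and $K_{\rm rad}\leq-w''/w$. Let $P^n$ be an unbounded submanifold immersed in $M$. Suppose that
\begin{itemize}
\item[(A)] $\escpr{\nabla h+\ovh^h,\nabla r}\geq\alpha(r)-\la(r)\,|(\nabla r)^\bot|$ on $P\setminus D_{t_0}$,
\item[(B)] $q\geq\la$ on $[t_0,\infty)$.
\end{itemize}
If $\int^\infty dt/A(t)<\infty$, then $P$ is $h$-hyperbolic. If moreover $P$ is properly immersed, then the inequality opposite to \eqref{eq:cap} holds.
\end{theorem}

\begin{proof}
With $\psi$ as before, we now have
\[
A\,\Delta^h_P\psi(r)\geq q-\la y-\mu\,(1-y^2)=\big(\sqrt{q-\mu}-y\sqrt{\mu}\,\big)^2\geq0.
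\]
The function $\psi(r)^3$, extended by $0$ to $D_\rho$, is $C^2$, bounded, non-constant and $h$-subharmonic. Hence $P$ is $h$-hyperbolic.

Suppose that $P$ is proper. The function $v:=\psi(\infty)-\psi(r)$ is positive and $h$-superharmonic on $P\setminus D_\rho$. Every test function $u$ for $D_\rho$ satisfies $|\nabla_Pu|^2\geq\escpr{\nabla_P(u^2/v),\nabla_Pv}$ there. Integrating by parts, we get $\int_P|\nabla_Pu|^2\,dv_h\geq J(\rho)/(A(\rho)\,\psi(\infty))$.
\end{proof}

\begin{remarks}
1. For $\la=0$ we have $\mu=q$, and we recover \cite[Thms.~3.2 and 3.3]{hpr1}. In the upper bound for the capacity, the weighted area of $\ptl D_\rho$ is replaced by $J(\rho)$, which is no larger.

2. Hypothesis (A) holds if $|\ovh^h|\leq\la(r)$ and $\escpr{\nabla h,\nabla r}\leq\alpha(r)$ (resp. $\geq\alpha(r)$). In this situation the results of \cite{hpr1} require the same condition (B), but they have $q+\la$ (resp. $q-\la$) in place of $\mu$. Since $|q|-|\mu|\leq\la^2/(2|q|)\leq\la/2$ where $q\neq0$, a loss that was linear in $\la$ becomes quadratic.
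\end{remarks}

Next we prove the converse. Let $\mathcal F$ be the family of pairs $(P,h)$ such that $e^h$ is a smooth weight on $M^m_w$, the submanifold $P^n$ is non-compact and properly immersed in $M^m_w$, and
\[
\escpr{\nabla h,\nabla r}=\alpha(r),\qquad|\ovh^h|\leq\la(r)
\]
on $P$ outside a compact set.

\begin{theorem}
\label{th:optimal}
Let $M^m_w$ be any model space, and suppose that $\alpha$ is smooth.
\begin{itemize}
\item[(i)] $P$ is $h$-parabolic for every $(P,h)\in\mathcal F$ if and only if, after increasing $t_0$ if necessary, $q\leq-\la$ on $[t_0,\infty)$ and $\int^\infty dt/A(t)=\infty$.
\item[(ii)] $P$ is $h$-hyperbolic for every $(P,h)\in\mathcal F$ if and only if, after increasing $t_0$ if necessary, $q\geq\la$ on $[t_0,\infty)$ and $\int^\infty dt/A(t)<\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Sufficiency follows from Theorems~\ref{th:par} and \ref{th:hyp}. We prove necessity in three steps.

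\emph{Step 1: prescribing the mean curvature.} Take $P=P_\vartheta$ as in Section~\ref{subsec:rot} and a smooth function $\ell(r)$ with $|\ell|\leq\la$. Consider
\[
h:=a(r)+b(r)\,\big(x_{n+1}-\cos\vartheta(r)\big),
\]
where $x_{n+1}$ is the coordinate function on $\sph^{m-1}$, and $a,b$ vanish near $0$. Along $P$, the function $h$ depends only on $r$ and its gradient is tangent to $M^{n+1}_w$. Moreover, $\ptl_\vartheta h=-b\sin\vartheta$ and $\ptl_rh=a'+b\,\vartheta'\sin\vartheta$ there. So these two derivatives can be any smooth functions of $r$, for $r$ large. We take $\ptl_rh=\alpha$. As $\escpr{N,\ptl_\vartheta}\neq0$, we can then choose $\ptl_\vartheta h$ so that $\ovh^h=\ell N$. Thus $(P,h)\in\mathcal F$.

Put $F:=wJ$. By \eqref{eq:div}, \eqref{eq:rot}, the divergence theorem and the coarea formula, for large $t$ we have
\[
\frac{F'}{F}=\frac{q-\ell zs}{s^2}=\mathcal E(t,z,\ell),\qquad\text{where}\quad\mathcal E(t,z,\ell):=q(t)\,(1+z^2)-\ell z\sqrt{1+z^2}.
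\]
By Section~\ref{subsec:rot}, $P$ is $h$-parabolic if and only if $\int^\infty w/F\,dt=\infty$.

Let $\mu_-(t)$ and $\mu_+(t)$ be the infimum and the supremum of $\mathcal E(t,z,\ell)$ over $z\in\rr$ and $|\ell|\leq\la(t)$. Clearly $\mu_-\leq q\leq\mu_+$. Writing $z=\sinh(x/2)$ gives $2\mathcal E=q+q\cosh x-\ell\sinh x$. Therefore
\[
\mu_-=\begin{cases}\mu&\text{if }q\geq\la,\\-\infty&\text{if }q<\la,\end{cases}\qquad\quad
\mu_+=\begin{cases}\mu&\text{if }q\leq-\la,\\+\infty&\text{if }q>-\la.\end{cases}
\]

\emph{Step 2: approaching the extreme rates.} We claim that, for every continuous $\gamma:[t_0,\infty)\to\rr$ with $\gamma>\mu_-$, one of these pairs satisfies $F(t)\leq C\exp\int_{t_0}^t\gamma$.

For each $t$ there is $(z,\ell)$ with $\mathcal E(t,z,\ell)<\gamma(t)$ and either $|\ell|<\la(t)$ or $\ell=0$. These conditions persist near $t$. Hence there are a locally finite partition of $[t_0,\infty)$ into compact intervals $I_i$, and constants $z_i,\ell_i$, such that $\mathcal E(t,z_i,\ell_i)<\gamma(t)$ and $|\ell_i|\leq\la(t)$ on $I_i$. After subdividing, we may assume that $|z_i|\int_{I_i}dt/w\leq1$.

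Choose a smooth function $\chi_i$, supported in the interior of $I_i$, with $|\chi_i|\leq1$ and $\int\chi_i/w\,dt=0$. On $I_i$ put $(z,\ell):=(\chi_iz_i,\chi_i\ell_i)$. Then $\vartheta:=\pi/2+\int_{t_0}^rz/w\,dt$ stays within distance $1$ of $\pi/2$, so Step~1 applies. Since $\mathcal E(t,-z,-\ell)=\mathcal E(t,z,\ell)$, we have $\mathcal E<\gamma$ wherever $|\chi_i|=1$. We can make the set $I_i\cap\{|\chi_i|\neq1\}$ so small that $\int_{I_i}(\mathcal E-\gamma)_+\,dt\leq2^{-i}$. This proves the claim. In the same way, for every continuous $\gamma<\mu_+$ some pair satisfies $F(t)\geq c\exp\int_{t_0}^t\gamma$.

\emph{Step 3: conclusion.} Suppose that the condition in (ii) fails. If $q\geq\la$ at infinity, then $\int^\infty dt/A=\infty$. Step~2 with $\gamma:=\mu+e^{-t}$ gives $F\leq CwA$, so the pair is parabolic. Otherwise, the set $\{q<\la\}$ contains disjoint intervals $[a_k,b_k]$ increasing to infinity. We take $\gamma:=q+1-\sum_k\beta_k$, where $\beta_k\geq0$ is continuous and supported in $[a_k,b_k]$. Then $\gamma>\mu_-$. If $\int\beta_k$ is large enough, then $\exp\int_{t_0}^t\gamma\leq w(t)$ on $[b_k,b_{k+1}]$. So $F\leq Cw$, and again the pair is parabolic.

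If the condition in (i) fails, we use $\gamma:=\mu-e^{-t}$ or $\gamma:=q-1+\sum_k\beta_k$, with the $\beta_k$ now supported in $\{q>-\la\}$. We obtain $F\geq cwA$ or $F\geq ce^tw$, respectively. In both cases the pair is hyperbolic.
\end{proof}

\section{Sharp results for radial weights}
\label{sec:radial}

Given a model space $M^m_w$ and $f\in C^1([t_0,\infty))$, we write throughout this section
\[
W:=w^ne^f,\qquad q:=W'/W=nH+f',\qquad Q:=wq=\dot W/W.
\]
For the weight $e^{f(r)}$, the totally geodesic submanifold $M^n_w\subset M^m_w$ is weighted minimal. By the Ahlfors test, it is weighted hyperbolic if and only if
\begin{equation}
\label{eq:model}
\int_{t_0}^\infty\frac{w(t)}{W(t)}\,dt<\infty.
\end{equation}

\subsection{A hyperbolicity criterion without loss}

We now show that \eqref{eq:model} is also sufficient for submanifolds that are far from minimal. The proof allows perturbations of the radial weight.

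\begin{theorem}
\label{th:main}
Let $M^m_w$ be a model space with $w'$ bounded from above. Suppose that $q\geq0$ on $[t_0,\infty)$, and that $wq$ is either non-increasing or bounded from below by a positive constant there. Consider a weight $e^h$ with $h=f(r)+g$ on $\{r\geq t_0\}$. Let $P^n$ be an unbounded immersed submanifold such that, for some constants $\theta\in[0,1)$ and $C_0$, the following hold on $P\setminus D_{t_0}$:
\begin{itemize}
\item[(A)] $\escpr{\nabla g+\ovh^h,\nabla r}\geq-\theta\,q(r)$,
\item[(B)] $g\geq-C_0$ and $|\nabla g|+|\ovh^h|\leq C_0\,\big(q(r)+1/w(r)\big)$.
\end{itemize}
If \eqref{eq:model} holds, then $P$ is $h$-hyperbolic. In particular, this applies when $h=f(r)$ and $|\ovh^h|\leq\theta\,q(r)$ on $P\setminus D_{t_0}$.
\end{theorem}

\begin{proof}
By moving a constant from $f$ to $g$, we may assume that $g\geq0$ on $P\setminus D_{t_0}$. Put $\delta:=1-\theta$ and choose $L\geq0$ with $w'\leq L$. Then $\tau\to\infty$ as $r\to\infty$. We work in the cylinder of Section~\ref{subsec:cyl}.

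\emph{Step 1: two integral inequalities.} Let $\phi\geq0$ be Lipschitz with compact support in $P\cap\{\tau>0\}$. Since $\hat\nabla_P\tau=w\,\nabla_Pr$, equation \eqref{eq:div} and (A) give $\divv^h_P(\hat\nabla_P\tau)\geq\delta Q$. Hence
\begin{equation}
\label{eq:flux}
\delta\int_PQ\,\phi\,dv_h\leq-\int_Pd\phi(\hat\nabla_P\tau)\,dv_h.
\end{equation}
By (B) and \eqref{eq:conf}, both $|\hat\nabla\log\omega|$ and $|n\hat H_P|$ are at most $C(1+Q)$. The same is then true for the mean curvature of $P$ in $\rr^{m+1}$. We apply \eqref{eq:ms} to $\omega\phi$ and use H\"older's inequality to obtain
\begin{equation}
\label{eq:sob}
\int_P\phi\,dv_h\leq C_1\,\hat v(\{\phi>0\})^{1/n}\int_P\big(|\hat\nabla_P\phi|+(1+Q)\,\phi\big)\,dv_h.
\end{equation}

\emph{Step 2: an auxiliary sequence.} For an integer $j\geq1$, let $W_j$ be the value of $W$ at $\tau=j$, and let $w_j$ be the maximum of $w$ for $\tau\in[j,j+2]$. We claim that there are $\Lambda>0$, $\kappa_j\in[0,1]$ and $T_j>0$ such that
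\begin{equation}
\label{eq:T}
Q\geq\kappa_j\ \text{ for }\tau\in[j,j+2],\quad\ T_j\leq W_j,\quad\ T_{j+1}\leq(1+\Lambda\kappa_j)\,T_j,\quad\ \sum_j\frac{w_j^2}{T_j}<\infty.
\end{equation}
Since $\dot w/w=w'\leq L$ and $W$ is non-decreasing, we have $w_j\leq e^{L(j-i)}w_i$ for $i\leq j$, and
\[
\sum_{j\geq1}\frac{w_j^2}{W_j}\leq e^{6L}\sum_{j\geq1}\int_{j-1}^j\frac{w^2}{W}\,d\tau=e^{6L}\int_{t_0}^\infty\frac wW\,dt<\infty.
\]
If $Q\geq\kappa$ with $\kappa\in(0,1]$, we take
\[
k:=2e^{2L},\qquad\kappa_j:=\kappa,\qquad\Lambda:=k/\kappa,\qquad T_j:=\min_{1\leq i\leq j}k^{j-i}\,W_i.
\]
Then $T_{j+1}\leq kT_j$ and $w_j^2/T_j\leq\sum_{i\leq j}2^{i-j}w_i^2/W_i$, so \eqref{eq:T} holds. If $Q$ is non-increasing, let $Q_*\geq1$ be an upper bound for it, and take
\[
\kappa_j:=Q|_{\tau=j+2}/Q_*,\qquad\Lambda:=e^{Q_*},\qquad T_j:=e^{-2Q_*}W_{j+2}.
\]
Then $e^{-2Q_*}W_j\leq T_j\leq W_j$ and $T_{j+1}/T_j\leq e^{Q_*\kappa_j}\leq1+\Lambda\kappa_j$, so \eqref{eq:T} holds again.

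We now put $B:=2\Lambda(1+\Lambda)/\delta$ and fix $\eps>0$ such that
\begin{equation}
\label{eq:eps}
4C_1\,(B\eps)^{1/n}\leq\frac{\delta}{(1+4\Lambda)(1+\Lambda)}.
\end{equation}

\emph{Step 3: the flux through a superlevel set.} Take $u\in C_0^\infty(P)$ with $0\leq u\leq1$, a regular value $t\in(0,1)$ of $u$, and $\Omega:=\{u>t\}$. Define
\[
e_j(t):=\int_{\Omega\cap\{j<\tau<j+1\}}s^2\,dv_h,\qquad x_j(t):=\frac{e_j(t)}{\eps T_j}.
\]
Fix $j\geq1$. Consider the subsets $U_j:=\{|\tau-j-1|<1\}$ and $U_j':=\{|\tau-j-1|<1/2\}$ of $P$, and the functions $\zeta:=(1-|\tau-j-1|)_+$ and $\eta:=(\zeta-1/2)_+$. Set
\begin{align*}
V(t)&:=\int_{\Omega\cap U_j'}dv_h,&G(t)&:=\int_\Omega Q\,\zeta\,dv_h,\\
p(t)&:=\int_{\ptl\Omega\cap U_j}s\,\omega\,d\hat a,&b(t)&:=\int_{\ptl\Omega\cap U_j'}\omega\,d\hat a.
\end{align*}
Note that $G\geq\kappa_jV/2$.

Let $\chi(\tau)$ be Lipschitz and supported in $[j,j+2]$, with $0\leq\chi\leq1$. We insert $\phi=\chi\min\{1,i\,(u-t)_+\}$ in \eqref{eq:flux} and let $i\to\infty$. This gives
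\[
\delta\int_\Omega Q\,\chi\,dv_h+\int_\Omega\dot\chi\,s^2\,dv_h\leq p.
\]
The choice $\chi=\zeta$ yields
\begin{equation}
\label{eq:a}
e_j+\delta G\leq e_{j+1}+p.
\end{equation}
The function $\chi=\int_j^\tau(\mathbf 1_{[j,j+1]}-4\eta)$ also takes values in $[0,1]$, and it vanishes outside $[j,j+3/2]$ because $\int\eta\,d\tau=1/4$. It yields $e_j\leq p+4\int_\Omega\eta\,dv_h$. We bound the last integral by \eqref{eq:sob}, using the same approximation with $\chi=\eta$. Since $\omega\geq W_j$ on $U_j$, we have $\hat v(\Omega\cap U_j')\leq V/W_j$. Therefore
\begin{equation}
\label{eq:b}
e_j\leq p+4C_1\,(V/W_j)^{1/n}\,(2V+G+b).
\end{equation}

Let $b_*(t):=b(t)$ if $V(t)\leq B\eps T_j$, and $b_*(t):=0$ otherwise. We claim that
\begin{equation}
\label{eq:key}
x_{j+1}<1\quad\Longrightarrow\quad x_j-x_{j+1}\leq\frac{2p+b_*}{\eps T_j}.
\end{equation}
Suppose first that $\delta V\geq2\Lambda e_{j+1}$. Then $\delta G\geq\Lambda\kappa_je_{j+1}$, and \eqref{eq:a} gives
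\[
e_j\leq(1-\Lambda\kappa_j)\,e_{j+1}+p\leq\frac{e_{j+1}}{1+\Lambda\kappa_j}+p.
\]
Suppose now that $\delta V<2\Lambda e_{j+1}$. As $e_{j+1}<\eps T_{j+1}\leq(1+\Lambda)\,\eps T_j$, we have $V\leq B\eps T_j\leq B\eps W_j$, and so $b=b_*$. By \eqref{eq:a}, we also have $\delta\,(2V+G)\leq(1+4\Lambda)\,e_{j+1}+p$. Then \eqref{eq:b} and \eqref{eq:eps} give
\[
e_j\leq\frac{e_{j+1}}{1+\Lambda}+2p+b_*.
\]
In both cases $e_j\leq(T_j/T_{j+1})\,e_{j+1}+2p+b_*$ by \eqref{eq:T}. This proves \eqref{eq:key}.

Put $\bar x_j:=\min\{1,x_j\}$ and $\sigma:=e_j+e_{j+1}$. If $x_{j+1}<1$, then
\[
\bar x_j-\bar x_{j+1}\leq\frac{x_j-x_{j+1}}{\max\{1,x_j\}},\qquad\sigma+\eps T_j\leq(3+\Lambda)\,\eps T_j\max\{1,x_j\}.
\]
If $x_{j+1}\geq1$, then $\bar x_j-\bar x_{j+1}\leq0$. So, for every regular value $t\in(0,1)$,
\begin{equation}
\label{eq:key2}
\bar x_j-\bar x_{j+1}\leq\frac{2\,(3+\Lambda)\,p}{\sigma+\eps T_j}+\frac{b_*}{\eps T_j}.
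\end{equation}

\emph{Step 4: integration in $t$.} Put $E_j:=\int_{U_j}|\hat\nabla_Pu|^2\,dv_h$. Let $\nu$ be the image under $u$ of the measure $s^2\,dv_h$ on $U_j\cap\{du\neq0\}$. It is a finite measure without atoms. Since $s=0$ almost everywhere on $\{\tau=j+1\}$, we have $\nu((t,\infty))\leq\sigma(t)$ for all $t>0$. Hence
\[
\int\frac{d\nu(t)}{(\sigma(t)+\eps T_j)^2}\leq\int_0^\infty\frac{dx}{(x+\eps T_j)^2}=\frac1{\eps T_j}.
\]
By the coarea formula and the Cauchy--Schwarz inequality,
\[
\int_0^1\frac{p(t)\,dt}{\sigma(t)+\eps T_j}=\int_{U_j\cap\{du\neq0\}}\frac{s\,|\hat\nabla_Pu|}{\sigma(u)+\eps T_j}\,dv_h\leq\Big(\frac{E_j}{\eps T_j}\Big)^{1/2}.
\]
In the same way, $\int_t^1b\leq(V(t)\,E_j)^{1/2}$ for every $t\in(0,1)$. As $V$ is non-increasing, it follows that $\int_0^1b_*\,dt\leq(B\eps T_jE_j)^{1/2}$. Integrating \eqref{eq:key2} and using \eqref{eq:conf}, we arrive at
\begin{equation}
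\label{eq:step}
\int_0^1(\bar x_j-\bar x_{j+1})\,dt\leq C\,\Big(\frac{E_j}{T_j}\Big)^{1/2}\leq C\,\Big(\frac{w_j^2}{T_j}\int_{U_j}|\nabla_Pu|^2\,dv_h\Big)^{1/2},
\end{equation}
where $C$ does not depend on $j$ or $u$.

Since $P$ is connected and unbounded, there are $j_0\geq1$ and a compact set $K\subset P\cap\{j_0<\tau<j_0+1\}$ with $\int_Ks^2\,dv_h>0$. If $u=1$ on $K$, then $\bar x_{j_0}\geq c_0$ on $(0,1)$, where $c_0>0$ does not depend on $u$. Also $\bar x_j=0$ for large $j$, because $u$ has compact support. We sum \eqref{eq:step} over $j\geq j_0$. Each point lies in at most two of the sets $U_j$, so
\[
c_0^2\leq2C^2\,\Big(\sum_j\frac{w_j^2}{T_j}\Big)\int_P|\nabla_Pu|^2\,dv_h.
\]
Thus $\C^h_P(K)>0$, and $P$ is $h$-hyperbolic.
\end{proof}

\begin{remark}
The bound on $|\ovh^h|$ in (B) cannot be omitted. For $n\geq3$ and $h=0$, the parabolic cylinder $\sph^{n-1}\times\rr\subset\rr^{n+1}$ satisfies (A) with $\theta=1-1/n$.
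\end{remark}

Without weights, Theorem~\ref{th:main} covers all models with concave $w$, since then $wq=nw'$ is non-negative and non-increasing. For convex $w$ the derivative $w'$ may be unbounded. If $n\geq3$, this case is covered by the next result. Its proof ends with the argument of Cao, Shen and Zhu \cite{csz} and Li and Wang \cite{lw} that derives hyperbolicity from a Sobolev inequality.

\begin{proposition}
\label{prop:ch}
Let $M$ be a Cartan--Hadamard manifold with $K_{\rm rad}\leq-w''/w\leq0$. Let $P^n$, $n\geq3$, be non-compact and properly immersed in $M$. If $|\ovh|\leq\theta H(r)$ on $P\setminus D_{t_0}$ for some $\theta<1$, then $P$ is hyperbolic.
\end{proposition}

\begin{proof}
We have $n-1+y^2-ny=(1-y)(n-1-y)\geq0$. So the inequality opposite to \eqref{eq:lap} gives, outside $D_{t_0}$,
\[
\Delta_Pr\geq(n-1+y^2-n\theta y)\,H\geq(1-\theta)(n-1)\,H\geq c\,|n\ovh|.
\]
Hence $\int|n\ovh|\,\phi\,dv\leq C\int|\nabla_P\phi|\,dv$ for $\phi\geq0$ with compact support in $P\cap\{r>t_0\}$. Then \eqref{eq:ms}, applied to a power of $\phi$, yields $\|\phi\|_{2n/(n-2)}\leq C\,\|\nabla_P\phi\|_2$ for such functions. Moreover, $\Delta_Pr\geq0$ makes $J$ non-decreasing, so $P$ has infinite volume. If $P$ were parabolic, there would be test functions of bounded energy equal to $1$ on arbitrarily large compact sets. Multiplying them by a fixed function that vanishes on $D_{t_0+1}$ and equals $1$ outside $D_{t_0+2}$, we would contradict the last inequality.
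\end{proof}

\subsection{The critical constant}

Let $h=f(r)$ be smooth. For $\theta\geq0$, let $\mathcal P_\theta$ be the family of non-compact submanifolds $P^n$ properly immersed in $M^m_w$ with $|\ovh^h|\leq\theta\,|q(r)|$ outside a compact set.

\begin{theorem}
\label{th:tri}
Suppose that $m\geq2n$ and that $q$ does not vanish on $[t_0,\infty)$.
\begin{itemize}
\item[(i)] Let $q>0$ and $\theta<1$, with $w'$ and $wq$ as in Theorem~\ref{th:main}. Then all members of $\mathcal P_\theta$ are $h$-hyperbolic if and only if $\int^\infty w\,W^{-1}\,dt<\infty$.
\item[(ii)] Let $q>0$. Then all members of $\mathcal P_1$ are $h$-hyperbolic if and only if $\int^\infty w\,W^{-1/2}\,dt<\infty$.
\item[(iii)] If $\theta>1$, then $\mathcal P_\theta$ has both $h$-parabolic and $h$-hyperbolic members.
\item[(iv)] Let $q<0$, and suppose that $f=0$ or $w\notin L^1(0,\infty)$. Then all members of $\mathcal P_\theta$ are $h$-parabolic if and only if $\theta\leq1$.
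\end{itemize}
Statement \emph{(i)} and the ``if'' parts of \emph{(ii)} and \emph{(iv)} hold for every $m>n$.
\end{theorem}

\begin{proof}
(i) This follows from Theorem~\ref{th:main} and the fact that $M^n_w\in\mathcal P_\theta$.

(ii) With $\alpha=f'$ and $\la=q$ we have $\mu=q/2$ and $A=c\,W^{1/2}/w$. So sufficiency follows from Theorem~\ref{th:hyp}.

For necessity we use equivariant submanifolds of a kind familiar from Lagrangian geometry \cite{hl}. The map
\[
\rr^2\times\sph^{n-1}\to\rr\times\sph^{2n-1},\qquad(\tau,\varphi,\xi)\mapsto(\tau,e^{i\varphi}\xi),
\]
is an isometric immersion whose restrictions to the factors $\rr^2$ and $\sph^{n-1}$ are totally geodesic. Let $P$ be the image of $\Gamma\times\sph^{n-1}$, where $\Gamma$ is the graph of a function $\varphi(\tau)$. We take $\varphi=0$ near $\tau=0$, and complete $P$ with a totally geodesic ball about the pole. Then $n\hat H_P$ is the curvature vector of $\Gamma$. If $\dot\varphi\geq0$, the unit tangent of $\Gamma$ is $(s,y)$, and its curvature with respect to the normal $(y,-s)$ is $-\dot y$. By \eqref{eq:conf},
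\[
w\,|\ovh^h|=|\dot y+Qy|=\frac1W\,\Big|\frac{d}{d\tau}(Wy)\Big|.
\]
Choose $\varphi$ so that $y=1-W(t_0)/W$ for large $r$. Then $|\ovh^h|=q$ there, so $P\in\mathcal P_1$. Moreover $wJ=c\,Ws\leq C\,W^{1/2}$. By \eqref{eq:ahlfors}, $P$ is $h$-parabolic if $\int^\infty w\,W^{-1/2}\,dt=\infty$.

(iii) We use two minimal isometric immersions $\iota:\Sigma^n\to\sph^{m-1}$.
\begin{itemize}
\item The first is $\Sigma_1:=\rr\times\sph^{n-1}$, with $\iota(\varphi,\xi)=e^{i\varphi}\xi$.
\item For the second, let $S$ be the universal cover of a closed minimal surface of genus two in $\sph^3$, which exists by \cite{lawson}. If $n=2$, take $\Sigma_2:=S$. If $n\geq3$, take $\Sigma_2:=S\times\sph^{n-2}$, with the minimal product immersion $(x,\xi)\mapsto(\sqrt{2/n}\,x,\sqrt{1-2/n}\,\xi)\in\sph^{n+2}$ and the induced metric.
\end{itemize}
Both have bounded second fundamental form. Both carry a smooth proper function $\varrho\geq0$ with bounded gradient and Hessian. On $\Sigma_1$ we take $\varrho=\sqrt{1+\varphi^2}$. On $\Sigma_2$ we take $\varrho=\log\cosh d$, where $d$ is the distance to a point of $S$ in a hyperbolic metric lifted from the closed surface. As $S$ is bi-Lipschitz to the hyperbolic plane, the bottom $\la_*$ of the spectrum of $\Sigma_2$ is positive.

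Let $\beta$ be a smooth positive function on $[t_0,\infty)$ with $\beta\leq1$ and $|\beta'|\leq1$. Such a function can be chosen below any given positive continuous function. Let $R(\varrho)$ solve $dR/d\varrho=\beta(R)$ with $R(0)=t_0$, so that $R\to\infty$ as $\varrho\to\infty$. The map $x\mapsto(R(\varrho(x)),\iota(x))$, in polar coordinates, defines a properly immersed submanifold $P$ of $M^m_w$.

In the cylinder, $P$ is the graph over $\Sigma$ of $v:=\tau(R(\varrho))$, and
\[
|\nabla_\Sigma v|+|\nabla^2_\Sigma v|\leq C\,\beta\,(1+|H|)/w,
\]
with the right-hand side evaluated at $R(\varrho)$. We take $\beta$ so small that it is at most $1$. Then the metric induced by the cylinder is bi-Lipschitz to that of $\Sigma$. Since $\iota$ is minimal, we also have $|n\hat H_P|\leq C\,(|\nabla_\Sigma v|+|\nabla_\Sigma^2v|)$. For $\beta$ small enough this is at most $(\theta-1)\,|Q|$. Then $|\ovh^h|\leq\theta\,|q|$ by \eqref{eq:conf}, so $P\in\mathcal P_\theta$.

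The weighted energy of a function $u$ on $P$ is comparable to $\int_\Sigma a\,|\nabla_\Sigma u|^2$, where $a:=W/w^2$ is evaluated at $R(\varrho)$. For $\Sigma_1$ we require in addition that $\beta\leq1/a$. Then $\int^\infty d\varrho/a=\int^\infty dr/(a\beta)=\infty$, and test functions depending only on $\varrho$ show that $P$ is $h$-parabolic. For $\Sigma_2$ we take $\beta$ so small that $|\nabla_\Sigma\log a|\leq\sqrt{\la_*}$. Then, for $u\in C^\infty_0(\Sigma_2)$,
\[
\sqrt{\la_*}\,\|\sqrt a\,u\|_2\leq\|\nabla_\Sigma(\sqrt a\,u)\|_2\leq\|\sqrt a\,\nabla_\Sigma u\|_2+\tfrac12\sqrt{\la_*}\,\|\sqrt a\,u\|_2.
\]
So compact sets with non-empty interior have positive capacity, and $P$ is $h$-hyperbolic.

(iv) The function $W$ is decreasing, so $w\,W^{-1/2}\geq cw$. If $f=0$, then $w$ is decreasing and $w\,W^{-1/2}=w^{1-n/2}\geq c$. In both cases $\int^\infty w\,W^{-1/2}\,dt=\infty$. Theorem~\ref{th:par} with $\alpha=f'$ and $\la=-q$ gives the ``if'' part, and (iii) gives the converse.
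\end{proof}

In Euclidean space we obtain the following statement. The criterion of \cite{hpr1} covers the range $\theta<1-2/d$ of it.

\begin{corollary}
\label{cor:euclid}
Consider a smooth radial weight $e^h$ in $\rr^m$ that equals $r^k$ outside a ball, and suppose that $d:=n+k>0$. Let $P^n$ be an unbounded immersed submanifold with $|\ovh^h|\leq\theta d/r$ for large $r$. Then $P$ is $h$-hyperbolic if
\[
\theta<1\ \text{ and }\ d>2,\qquad\text{or}\qquad\theta=1\ \text{ and }\ d>4.
\]
In all other cases, if $m\geq2n$, some non-compact, properly immersed and $h$-parabolic $P^n$ satisfies the same bound.
\end{corollary}

\begin{proof}
Here $w(t)=t$, $W(t)=t^d$ and $wq=d$. Apply Theorems~\ref{th:main}, \ref{th:hyp} and \ref{th:tri}.
\end{proof}

\begin{example}
Take $h=0$, so that the bound defining $\mathcal P_\theta$ is $|\ovh|\leq\theta\,|H(r)|$.

In a paraboloid of revolution, $w$ is concave and $w(t)\sim c\sqrt t$. All members of $\mathcal P_\theta$ are hyperbolic if $\theta<1$ and $n\geq4$, or if $\theta=1$ and $n\geq7$. The criterion of \cite{hpr1} requires $\theta<1-3/n$.

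In a model with a cusp, where $w(t)=e^{-t}$ for large $t$, all members of $\mathcal P_\theta$ are parabolic if $\theta\leq1$. The criterion of \cite{hpr1} requires $\theta\leq1-1/n$.

For $m\geq2n$, the new ranges are exact in both cases.
\end{example}

\subsection{Two counterexamples}

Finally, we show that Theorem~\ref{th:main} fails for every $\theta\in(0,1)$ if we remove the hypothesis on $w'$ or the one on $wq$. The first example also shows that Proposition~\ref{prop:ch} is false for $n=2$, even when $M^2_w$ is hyperbolic.

\begin{example}
\label{ex:cone}
Let $n=2$ and $h=0$, and take a convex $w$ with $w(t)=t\log^2t$ for large $t$. Then $wq=2w'\geq2$ and \eqref{eq:model} holds, but $w'$ is unbounded. Consider $P_\vartheta$ with $\vartheta(r)=(\log r)^{-3/2}$ for large $r$. Then $z=-\frac32(\log r)^{-1/2}$, and \eqref{eq:rot} gives
\[
|\ovh|=O\big(r^{-1}(\log r)^{-1/2}\big)=o(q).
\]
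However, $J(t)\leq2\pi t\sqrt{\log t}$ for large $t$. So $P_\vartheta$ is parabolic by \eqref{eq:ahlfors}.
\end{example}

\begin{example}
\label{ex:necks}
Fix $n\geq2$, $\theta\in(0,1)$ and a non-zero smooth function $\chi\geq0$ with compact support in $(0,\theta/2)$. On $(0,\pi)\times\rr$ consider the system
\[
\dot\vartheta=z,\qquad\dot z=(1+z^2)\,\big((n-1)\cot\vartheta+\chi(z)\,z\big).
\]
The function $\Phi:=(1+z^2)^{-1/2}\sin^{n-1}\vartheta$ satisfies $\dot\Phi=-\chi(z)\,z^2\,\Phi$. As $\chi(z)z^2$ is bounded and the sets $\{\Phi\geq c\}$ are compact, solutions exist for all $\tau\geq0$. Take one with $\Phi(0)<1/2$.

We claim that $\Phi\to0$. Otherwise $\Phi$ decreases to some $c\in(0,1/2)$. The limit set of the orbit is then a non-empty compact invariant subset of the simple closed curve $\{\Phi=c\}$. This curve contains no equilibrium, so the limit set is the whole curve. But $z$ takes all values in $[0,1]$ on it, so $\dot\Phi<0$ at some of its points. This contradicts invariance.

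Choose $L_k\geq1$ with $\Phi(L_k)\leq2^{-k}$, and put
\[
b(\tau):=(1+\tau)^{-2}+\sum_{k\geq1}2^{-k}L_k^{-1}e^{-\tau/L_k}.
\]
This function is smooth and decreasing, with $\int_0^\infty b\,d\tau<\infty$ and $\int_0^\infty b/\Phi\,d\tau=\infty$. Define
\[
Q:=\chi(z),\qquad W:=\exp\int_0^\tau Q,\qquad w:=\sqrt{Wb},\qquad r:=t_0+\int_0^\tau w,\qquad e^f:=Ww^{-n}.
\]
Since $w\geq(1+\tau)^{-1}$, we have $r\to\infty$ as $\tau\to\infty$. Extending $w$, $f$ and $\vartheta$ suitably to $[0,t_0]$, we obtain a model space with a radial weight $e^h=e^{f(r)}$, and a submanifold $P=P_\vartheta$ in it.

On $[t_0,\infty)$ we have $q\geq0$ and $w'\leq Q/2\leq C$. Condition \eqref{eq:model} holds because $\int w/W\,dr=\int b\,d\tau$. By \eqref{eq:rot} and the system,
\[
w\,|\ovh^h|=\big|s^3\dot z+Qzs-(n-1)\,s\cot\vartheta\big|=2Q\,|z|\,s\leq\theta Q,
\]
so $|\ovh^h|\leq\theta q$. On the other hand, $wJ=c\,W\Phi$, and hence $\int^\infty dt/J=c^{-1}\int^\infty b/\Phi\,d\tau=\infty$. By \eqref{eq:ahlfors}, $P$ is $h$-parabolic.
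\end{example}

\end{document}
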